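\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tX}{\widetilde{X}}

\title{A short proof of the upper moderate deviation asymptotics for the maximum of a branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
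Let $M_n$ be the rightmost position in generation~$n$ of a branching random walk in the boundary case, and let $m_n=-\frac32\log n$.
Chataignier and Luo~\cite{CL} recently found an asymptotic equivalent of $\P(M_n>m_n+x_n)$ when $x_n\to\infty$ and $x_n=O(\sqrt n)$.
We give a short proof of their theorem, with the same hypotheses and the same constants, in the lattice and non-lattice cases.
It compares the one-step recursion for the tail of~$M_n$ with a random walk killed at a constant level.
No spinal decomposition, second moment method or curved barrier is needed.
The only inputs are three standard estimates for a single random walk; no earlier result on branching random walks is used.
\end{abstract}

\tableofcontents

\section{Introduction}

A branching random walk is a population on the real line whose reproduction is governed by a point process~$\cL$.
Generation~$0$ consists of one particle at the origin.
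Each particle is replaced in the next generation by its children, whose displacements from it form an independent copy of~$\cL$.
The number of children may be zero or infinite.
We write $|u|$ for the generation of a particle~$u$ and $V(u)$ for its position, and we study $M_n=\max_{|u|=n}V(u)$, where $\max\varnothing=-\infty$.

The hypotheses are those of A\"id\'ekon~\cite{Aid}.
The population is supercritical,
\begin{equation}\label{H1}
    \E\Big[\sum_{|u|=1}1\Big]\in(1,\infty],
\end{equation}
and the displacements are normalized to the \emph{boundary case},
\begin{equation}\label{H2}
    \E\Big[\sum_{|u|=1}\e^{V(u)}\Big]=1,\qquad \E\Big[\sum_{|u|=1}V(u)\e^{V(u)}\Big]=0.
\end{equation}
With $y_\pm=\max(\pm y,0)$ and $\log_+y=\log\max(y,1)$, we further require
\begin{equation}\label{H3}
    \sigma^2=\E\Big[\sum_{|u|=1}V(u)^2\e^{V(u)}\Big]<\infty
\end{equation}
and
\begin{equation}\label{H4}
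    \E[X(\log_+X)^2]<\infty,\qquad \E[\tX\log_+\tX]<\infty,
\end{equation}
where $X=\sum_{|u|=1}\e^{V(u)}$ and $\tX=\sum_{|u|=1}V(u)_-\e^{V(u)}$.
Conditions~\eqref{H1} and~\eqref{H2} force $\sigma>0$.
The process is called \emph{$(h,a)$-lattice}, with $0\le a<h$, when $\cL$ is almost surely carried by $a+h\Z$ and the span~$h$ is maximal.
It is \emph{non-lattice} when there is no such pair.

In the non-lattice case, A\"id\'ekon~\cite{Aid} proved that $M_n-m_n$ converges in law, where
\[
    m_n=-\tfrac32\log n .
\]
His central estimate is an equivalent of $\P(M_n>m_n+x)$ as $n\to\infty$ and then $x\to\infty$.
Under stronger hypotheses, Bramson, Ding and Zeitouni~\cite{BDZ} gave another proof, which expresses the constant in this equivalent as the limit of an integral.
For $0\le x=O(\sqrt n)$, the probability is of order $(1+x)\e^{-x}$: the upper bound is due to Hu~\cite{Hu} and the lower bound to Mallein~\cite{Mal}.
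Deviations of order~$n$ were treated by Luo~\cite{Luo}, and moderate deviations of branching Brownian motion by Chataignier~\cite{Cha}.

Chataignier and Luo~\cite{CL} sharpened the bounds of Hu and Mallein to an equivalent, valid whenever $x\to\infty$ with $x=O(\sqrt n)$.
To our knowledge, theirs is the only proof of this result so far.
The purpose of this paper is to give a simpler one.

Below, $C$ is a finite positive constant that may change at each occurrence.
It depends only on the law of~$\cL$ and, when there is one, on a fixed interval length~$h$.
We write $x\wedge y=\min(x,y)$, and $a_n\asymp b_n$ when $a_n/b_n$ is eventually bounded away from $0$ and~$\infty$.
Integrals without bounds are over~$\R$, and all functions are measurable.

\subsection{Main result}

We prove the following statement, which is~\cite[Theorem~1.1]{CL}.

\begin{theorem}[Chataignier and Luo]\label{th:main}
Assume \eqref{H1}--\eqref{H4}. Let $x_n\to\infty$ with $x_n=O(\sqrt n)$.
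\begin{enumerate}
\item In the non-lattice case, the limit
\[
    C_{\mathrm{NL}}=\frac1{\sigma^3}\sqrt{\frac2\pi}\,\lim_{\ell\to\infty}\int_0^\infty y\e^y\P(M_\ell>y)\dd y
\]
exists in $(0,\infty)$, and
\[
    \P(M_n>m_n+x_n)\sim C_{\mathrm{NL}}\,x_n\e^{-x_n-x_n^2/(2n\sigma^2)}.
\]
\item In the $(h,a)$-lattice case, the limit
\[
    C_{\mathrm{L}}=\frac h{\sigma^3}\sqrt{\frac2\pi}\,\lim_{\ell\to\infty}\sum_{y\in(a\ell+h\Z)\cap[0,\infty)}y\e^y\P(M_\ell>y)
\]
exists in $(0,\infty)$ and, provided that $m_n+x_n\in an+h\Z$ for all~$n$,
\[
    \P(M_n>m_n+x_n)\sim C_{\mathrm{L}}\,x_n\e^{-x_n-x_n^2/(2n\sigma^2)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The proof in~\cite{CL} takes the bounds of Hu and Mallein as inputs.
Here Hu's bound is proved along the way, see~\eqref{eq:hu}, and Mallein's is not needed.
On the other hand, the method of~\cite{CL} also describes the trajectories of the particles responsible for the deviation, which we do not attempt.
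\end{remark}

\subsection{Strategy of the proof}

Following~\cite{BDZ}, Chataignier and Luo count the particles of generation $n-\ell$ that have stayed under a logarithmic curve and have a descendant above $m_n+x_n$.
They truncate this count by discarding particles whose ancestors have too large a progeny, and use the spinal decomposition to show that its first two moments are equivalent.

We work instead with the functions
\[
    v_n(y)=\e^y\P(M_n>y).
\]
One obtains $v_{n+1}$ by averaging~$v_n$ over one step of a centered random walk and subtracting a non-negative defect, which is the error in the union bound over the first generation.
The quantity to be estimated, $v_n(m_n+x_n)$, has order $x_nn^{-3/2}$.
The proof rests on three observations.
\begin{enumerate}
\item To the left of~$m_n$, every $v_k$ is trivially at most $n^{-3/2}$. Killing the walk at the constant level~$m_n$ therefore has a negligible cost.
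\item The integral $\int y_+v_n(y)\dd y$ is non-increasing in~$n$ up to a summable error, so it converges.
\item Run the recursion from time~$\ell$ to time~$n$, with $\ell/n\to0$ very slowly. The defect is then at most $(n/\ell)^3n^{-3/2}$ times a fixed integrable function of the distance to~$m_n$. The Green function of the killed walk shows that its total effect is $o(x_nn^{-3/2})$.
\end{enumerate}
What remains is a linear problem, solved by one application of a local limit theorem.

Several ideas are borrowed.
The recursion for the law of~$M_n$ is classical, see for instance~\cite{Bac,BZ}.
Splitting it into a random walk operator and a defect goes back to Durrett and Liggett~\cite{DL}, who studied its fixed points.
Comparison with a linear Dirichlet problem, whose first moment gives the constant, is well known for the F--KPP equation from the work of Bramson~\cite{Bra}, of Hamel, Nolen, Roquejoffre and Ryzhik~\cite{HNRR}, and of Nolen, Roquejoffre and Ryzhik~\cite{NRR}.
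Graham~\cite{Gra} used such a comparison, with a killed random walk, to locate the front of a nonlocal equation; see also~\cite{BFRZ} for a lattice equation.
Finally, our last step is modeled on the first moment computation in~\cite[Section~6]{CL}.
The contribution of this paper is to show that the comparison method gives the whole of Theorem~\ref{th:main}, in a few pages, under \eqref{H1}--\eqref{H4} alone.

Section~\ref{sct:prelim} contains the recursion, the random walk estimates and observation~(i).
Section~\ref{sct:integral} proves observation~(ii) and the positivity of the limit.
Section~\ref{sct:linear} is devoted to observation~(iii), and Section~\ref{sct:proof} concludes.

\section{Preliminaries}\label{sct:prelim}

In this section we assume \eqref{H1}--\eqref{H3}.
We first relate the functions~$v_n$ to a random walk, then list what we need about this walk, and deduce an upper bound on~$v_n$.

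\subsection{The recursion and its linear part}

Let $(S_k)_{k\ge0}$ be the random walk started at~$0$ with step distribution
\[
    \P(S_1\in A)=\E\Big[\sum_{|u|=1}\e^{V(u)}\one_{\{V(u)\in A\}}\Big].
\]
It is centered with variance~$\sigma^2$, and it is $(h,a)$-lattice exactly when the branching random walk is.
For a bounded function $f\ge0$, set
\[
    \Sigma_f(y)=\sum_{|u|=1}\e^{V(u)}f(y-V(u)),\qquad Tf(y)=\E[\Sigma_f(y)]=\E[f(y-S_1)].
\]
If moreover $f(y)\le\e^y$ for all~$y$, set
\[
    \Phi f(y)=\e^y\,\E\Big[1-\prod_{|u|=1}\big(1-\e^{V(u)-y}f(y-V(u))\big)\Big].
\]
The map $\Phi$ is non-decreasing in~$f$.
Conditioning on the first generation gives
\[
    v_{n+1}=\Phi v_n,\qquad v_0(y)=\e^y\one_{\{y<0\}}.
\]

\begin{lemma}\label{lem:defect}
If $f$ is bounded and $0\le f(y)\le\e^y$ for all~$y$, then
\begin{equation}\label{eq:defect}
    0\le Tf(y)-\Phi f(y)\le\E\big[\Sigma_f(y)\,\big(1\wedge\e^{-y}\Sigma_f(y)\big)\big].
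\end{equation}
In particular, $v_{n+1}\le Tv_n$ and $v_n\le1$ for all~$n$.
\end{lemma}

\begin{proof}
Numbers $p_u\in[0,1]$ with finite sum~$s$ satisfy
\[
    s-s(1\wedge s)\le1-\e^{-s}\le1-\prod_u(1-p_u)\le s.
\]
Take $p_u=\e^{V(u)-y}f(y-V(u))$, so that $s=\e^{-y}\Sigma_f(y)$, multiply by~$\e^y$ and take expectations.
\end{proof}

\subsection{Random walk estimates}

Let $Q$ be the kernel of the walk $x-S_k$ killed on leaving $[0,\infty)$. Thus, for $x\ge0$,
\[
    Q^k(x,A)=\P\Big(\max_{j\le k}S_j\le x,\ x-S_k\in A\Big),\qquad Q^kf(x)=\int f(z)\,Q^k(x,\mathrm dz).
\]
For $f\ge0$ we have $Qf\le Tf$ on $[0,\infty)$, with equality if $f$ vanishes on $(-\infty,0)$.

We use three known estimates, valid for every centered walk with variance $\sigma^2\in(0,\infty)$.
The first is the ballot bound~\cite[Lemma~2.2]{AS}: for fixed $h>0$,
\begin{equation}\label{eq:ballot}
    Q^k(x,[z,z+h])\le C\,\frac{(1+x)(1+z_+)}{k^{3/2}},\qquad k\ge1,\ x\ge0,\ z\in\R.
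\end{equation}
(The case $z<0$ follows from the case $z=0$.)
The second comes from Spitzer's formula for the Green function of a half-line~\cite[Section~19]{Spi}. We recall the argument.

\begin{lemma}\label{lem:green}
For all $x,z\ge0$, we have $\sum_{k\ge0}Q^k(x,[z,z+1])\le C(1+x\wedge z)$.
\end{lemma}

\begin{proof}
Let $U^+$ be the renewal measure of the strict ascending ladder heights of~$S$, and $U^-$ that of the weak ascending ladder heights of~$-S$.
Cut the path $(S_0,\dots,S_k)$ at the first time it reaches its maximum, and apply the duality lemma~\cite[Section~XII.2]{Fel} to the second piece.
The sum becomes
\[
    (U^+\otimes U^-)\big(\{(s,t)\in[0,\infty)^2: s\le x,\ x-s+t\in[z,z+1]\}\big).
\]
This set lies in $[0,x]\times[0,z+1]$, and its horizontal and vertical sections are intervals of length at most~$1$.
A renewal measure gives uniformly bounded mass to such intervals.
Fubini's theorem therefore yields both bounds $C(1+x)$ and $C(1+z)$.
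\end{proof}

The third is a local limit theorem.

\begin{lemma}[Doney~\cite{Don}, Pain~\cite{Pai}]\label{lem:llt}
Let $h$ be the span in the lattice case, and any positive number otherwise.
Along any sequence of triples $(k,x,z)$ such that $k,x,z\to\infty$, $x=O(\sqrt k)$ and $z=o(\sqrt k)$,
\begin{equation}\label{eq:llt}
    Q^k(x,[z,z+h))\sim\frac1{\sigma^3}\sqrt{\frac2\pi}\,\frac{xzh}{k^{3/2}}\,\e^{-x^2/(2k\sigma^2)}.
\end{equation}
\end{lemma}

The published statements are \cite[Propositions~11, 18 and~24]{Don} and \cite[Proposition~2.8 and Lemma~B.1]{Pai}, the same as those used in~\cite{CL}.
They involve the renewal functions~$R^\pm$ of the strict ascending ladder heights of~$\pm S$ and the constants $\theta^\pm=\lim_k\sqrt k\,\P(\max_{j\le k}\pm S_j\le0)$.
In the non-lattice case they give, for $z=o(\sqrt k)$,
\[
    Q^k(x,[z,z+h))\sim\frac{\theta^-}{\sigma k^{3/2}}\int_z^{z+h}R^-(t)\dd t\times
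    \begin{cases}
        \sqrt{\pi/2}\;\theta^+R^+(x)&\text{if }x=o(\sqrt k),\\
        \sigma^{-1}x\,\e^{-x^2/(2k\sigma^2)}&\text{if }x\asymp\sqrt k.
    \end{cases}
\]
In the lattice case the integral is replaced by $hR^-(z')$, where $z'$ is the point of $x-ak+h\Z$ in $[z,z+h)$.
Since $\theta^\pm R^\pm(t)\sim t\sqrt{2/(\pi\sigma^2)}$ as $t\to\infty$ by~\cite[Lemma~2.1]{AS}, both regimes reduce to~\eqref{eq:llt}.
This suffices, because every subsequence has a further subsequence lying in one of the two regimes.

\subsection{A linear upper bound}

For $n\ge1$ and $\ell\ge0$, let $v_{\ell,n}(z)=v_\ell(m_n+z)$ be the function~$v_\ell$ seen from~$m_n$.

\begin{lemma}\label{lem:upper}
For $n\ge1$, $0\le\ell\le n$ and $x\ge0$,
\[
    v_n(m_n+x)\le n^{-3/2}+Q^{n-\ell}v_{\ell,n}(x).
\]
\end{lemma}

\begin{proof}
Since $v_{k,n}(z)\le n^{-3/2}\e^z$, the function $f_k=(v_{k,n}-n^{-3/2})_+$ vanishes on $(-\infty,0)$.
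From $v_{k+1,n}\le Tv_{k,n}\le n^{-3/2}+Tf_k$, we get $f_{k+1}\le Qf_k$ on $[0,\infty)$.
Iterate from $k=\ell$ to $k=n-1$.
\end{proof}

The next lemma reduces the last term to the masses that $Q^k$ gives to intervals.

\begin{lemma}\label{lem:average}
Let $f=v_{\ell,n}$. For $h>0$, $k\ge0$ and $x\ge0$,
\begin{equation}\label{eq:average}
    \frac1{\e^h-1}\int f(z)\,Q^k(x,[z-h,z))\dd z\le Q^kf(x)\le\frac1{1-\e^{-h}}\int f(z)\,Q^k(x,[z,z+h))\dd z.
\end{equation}
The first inequality is an equality if the walk is $(h,a)$-lattice, $k=n-\ell$ and $m_n+x\in an+h\Z$.
\end{lemma}

\begin{proof}
As $\e^{-z}f(z)$ is non-increasing, for every~$t$ we have
\[
    \frac1{\e^h-1}\int_t^{t+h}f(z)\dd z\le f(t)\le\frac1{1-\e^{-h}}\int_{t-h}^tf(z)\dd z.
\]
Integrating against $Q^k(x,\mathrm dt)$ gives~\eqref{eq:average}.
In the lattice situation, this measure is carried by points~$t$ with $m_n+t\in a\ell+h\Z$, and for these $\e^{-z}f(z)$ is constant on $[t,t+h)$.
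\end{proof}

\section{Convergence of the integral defining the constants}\label{sct:integral}

We now study the moments
\[
    A_n=\int v_n(y)\dd y,\qquad I_n=\int y_+v_n(y)\dd y,\qquad B_n=\int y_+^2v_n(y)\dd y.
\]
The integral in Theorem~\ref{th:main} is~$I_\ell$, and we show that it has a finite positive limit.
The bounds on $A_\ell$ and~$B_\ell$ will be used to localize it at distance of order~$\sqrt\ell$ from the origin.

\begin{proposition}\label{prop:moments}
Assume \eqref{H1}--\eqref{H3}.
Then $I_n$ converges to a finite limit~$I$.
Moreover, for all $n\ge1$ and $x\in\R$,
\begin{gather}
    v_n(m_n+x)\le C(1+x_+)\,n^{-3/2},\label{eq:hu}\\
    A_n\le Cn^{-1/2},\qquad B_n\le Cn^{1/2}.\label{eq:AB}
\end{gather}
\end{proposition}

\begin{proof}
\emph{One step of the recursion.}
For $\varphi,f\ge0$, Fubini's theorem gives
\begin{equation}\label{eq:dual}
    \int\varphi(y)\,Tf(y)\dd y=\int\E[\varphi(y+S_1)]\,f(y)\dd y.
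\end{equation}
Let $g(y)=\E[(y+S_1)_+]-y_+$.
Since $S_1$ is centered, $g(y)$ equals $\E[(S_1-|y|)_+]$ for $y<0$ and $\E[(-S_1-y)_+]$ for $y\ge0$.
Hence $g\ge0$ and $\int g(y)\dd y=\sigma^2/2$.
Also, $\E[(y+S_1)_+^2]\le\E[(y_++S_1)^2]=y_+^2+\sigma^2$.
Therefore $v_{n+1}\le Tv_n$ implies
\begin{equation}\label{eq:step}
    A_{n+1}\le A_n,\qquad I_{n+1}\le I_n+\int g(y)v_n(y)\dd y,\qquad B_{n+1}\le B_n+\sigma^2A_n.
\end{equation}
As $A_0=1$ and $I_0=B_0=0$, all these moments are finite.

\emph{Convergence of $I_n$.}
Combine Lemma~\ref{lem:upper}, the upper bound in~\eqref{eq:average} with $h=1$, and~\eqref{eq:ballot}.
For $n\ge2$, $0\le\ell\le n/2$ and $x\ge0$, we obtain
\begin{align}
    v_n(m_n+x)&\le n^{-3/2}+C(1+x)\,n^{-3/2}\int\big(1+(y-m_n)_+\big)v_\ell(y)\dd y\nonumber\\
    &\le C(1+x_+)\,n^{-3/2}\,(1+I_\ell+A_\ell\log n).\label{eq:boot}
\end{align}
The last bound holds trivially for $x<0$ as well.
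With $\ell=0$, it shows that $v_n(y)\le Cn^{-3/2}(\log n)^2$ for $y<0$.
Thus $\sum_nv_n\le C$ on $(-\infty,0)$.

This extends to $[0,\infty)$ by the maximum principle.
Indeed, $G_N=\sum_{n=0}^Nv_n$ is bounded, and $G_N\le TG_N$ on $[0,\infty)$ because $v_0$ vanishes there.
For $y\ge0$, the time $\tau=\inf\{k:S_k>y\}$ is almost surely finite and $G_N(y-S_{k\wedge\tau})$ is a bounded submartingale.
So $G_N(y)\le\E[G_N(y-S_\tau)]\le C$, uniformly in~$N$.

It follows that $\sum_n\int g(y)v_n(y)\dd y<\infty$.
By~\eqref{eq:step}, the sequence $I_n-\sum_{k<n}\int g(y)v_k(y)\dd y$ is non-increasing, and it is bounded below.
Hence $I_n$ converges to a finite limit.

\emph{The bounds.}
Suppose that, for some~$n$, inequality~\eqref{eq:hu} holds with a number $K\ge1$ in place of~$C$.
Splitting the integral~$A_n$ at $m_n$ and at~$\sqrt n$, we get
\begin{equation}\label{eq:mass}
    A_n\le\e^{m_n}+Kn^{-3/2}(1+\sqrt n-m_n)^2+n^{-1/2}I_n\le CKn^{-1/2}.
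\end{equation}
By~\eqref{eq:boot} with $\ell=0$, we may take $K=C\log n$ for $n\ge2$.
In particular, $A_{\lfloor n/2\rfloor}\log n$ is bounded.
Now~\eqref{eq:boot} with $\ell=\lfloor n/2\rfloor$ proves~\eqref{eq:hu}, the case $n=1$ being trivial.
Then~\eqref{eq:mass} gives $A_n\le Cn^{-1/2}$, and summing the last inequality in~\eqref{eq:step} gives $B_n\le Cn^{1/2}$.
\end{proof}

To see that the limit is not zero, we start the recursion from a small initial condition, for which the total defect is small compared with the first moment.

\begin{proposition}\label{prop:positive}
Assume \eqref{H1}--\eqref{H4}. Then $I>0$.
\end{proposition}

\begin{proof}
For $\vep\in(0,1)$, define $w_0=\vep\one_{[0,1)}$ and $w_{n+1}=\one_{[0,\infty)}\Phi w_n$.
The functions $\e^y\P(M_n+1>y)$ satisfy the same recursion as the~$v_n$, and the first of them dominates~$w_0$.
Since $\Phi$ is non-decreasing, $w_n(y)\le\e\,v_n(y-1)$ for all~$n$, so that
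\begin{equation}\label{eq:wv}
    \limsup_{n\to\infty}\int y_+w_n(y)\dd y\le\lim_{n\to\infty}\e\,(I_n+A_n)=\e\,I.
\end{equation}

On $[0,\infty)$ we have $w_{n+1}\le Tw_n=Qw_n$, hence $w_n\le\vep Q^n(\cdot,[0,1))$.
Thus $w_n\le\vep$ and, by Lemma~\ref{lem:green}, $\sum_nw_n\le C\vep$ on~$\R$.
Consequently,
\[
    \Sigma_{w_n}(y)\le\vep X\qquad\text{and}\qquad\sum_{n\ge0}\Sigma_{w_n}(y)\le C\vep X.
\]
By~\eqref{eq:defect}, \eqref{eq:dual} and the inequality $\E[(y+S_1)_+]\ge y_+$,
\[
    \int y_+w_{n+1}(y)\dd y\ge\int y_+w_n(y)\dd y-\int_0^\infty y\,\E\big[\Sigma_{w_n}(y)(1\wedge\vep\e^{-y}X)\big]\dd y.
\]
Summing over $n<N$, we find that for every~$N$,
\[
    \int y_+w_N(y)\dd y\ge\frac\vep2-C\vep\,\E\Big[X\int_0^\infty y\,(1\wedge\vep\e^{-y}X)\dd y\Big].
\]
The inner integral is at most $(1+\log_+X)^2$ and tends to~$0$ with~$\vep$.
By~\eqref{H4} and dominated convergence, the right-hand side is positive for small~$\vep$.
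We conclude by~\eqref{eq:wv}.
\end{proof}

\section{A linear equivalent for the moderate deviation probability}\label{sct:linear}

This section shows that the upper bound of Lemma~\ref{lem:upper} is sharp when $x$ is large and $\ell/n$ is not too small.

\begin{proposition}\label{prop:linear}
Assume \eqref{H1}--\eqref{H4}.
There is a function $\eta\colon[0,\infty)\to[1,\infty)$, with $\eta(x)=o(x)$ as $x\to\infty$, such that for all $1\le\ell\le n$ and $x\ge0$,
\[
    \big|v_n(m_n+x)-Q^{n-\ell}v_{\ell,n}(x)\big|\le C\Big(\frac n\ell\Big)^3\frac{\eta(x)}{n^{3/2}}.
\]
\end{proposition}

For integers $j\ge0$, the defect at distance~$j$ from~$m_n$ will be controlled by
\[
    \rho_j=\E\big[Y_j(1\wedge\e^{-j}Y_j)\big],\qquad\text{where }Y_j=(1+j)X+\tX.
\]
The following computation is of the same kind as~\cite[Lemma~B.1]{Aid}.

\begin{lemma}\label{lem:rho}
Under~\eqref{H4}, we have $\sum_{j\ge0}\rho_j<\infty$.
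\end{lemma}

\begin{proof}
Let $L=1+\log_+(X+\tX)$.
Since $1+j\le\e^{1+j/2}$, we have $\e^{-j}Y_j\le\e^{L-j/2}$.
Splitting the sum at $j=2L$ gives
\[
    \sum_{j\ge0}Y_j(1\wedge\e^{-j}Y_j)\le C(XL^2+\tX L).
\]
With $W=\max(X,\tX)$, we have $\tX L\le CW(1+\log_+W)$.
The term $XL^2$ is at most $CX(1+\log_+X)^2$ when $\tX\le X^2$, and at most $C(1+\tX)$ when $X\le\tX^{1/2}$.
All these bounds are integrable by~\eqref{H4}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Define
\[
    \eta(x)=1+\sum_{j\ge0}(1+x\wedge j)\rho_j.
\]
By Lemma~\ref{lem:rho} and dominated convergence, $\eta$ is finite and $\eta(x)=o(x)$.
In view of Lemma~\ref{lem:upper}, only the lower bound on $v_n(m_n+x)$ needs proof.

Let $\ell\le k<n$.
Since $m_n\le m_k$, the bound~\eqref{eq:hu} gives $v_{k,n}(z)\le C\ell^{-3/2}(1+z_+)$ for all $z\in\R$.
Hence, for $z\in[j,j+1)$ with $j\ge0$,
\[
    \Sigma_{v_k}(m_n+z)\le C\ell^{-3/2}\sum_{|u|=1}\e^{V(u)}(1+z+V(u)_-)\le C\ell^{-3/2}Y_j,
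\]
and so $\e^{-m_n-z}\Sigma_{v_k}(m_n+z)\le C(n/\ell)^{3/2}\e^{-j}Y_j$.
Insert these two bounds in~\eqref{eq:defect}, and use $Tv_{k,n}\ge Qv_{k,n}$ together with $1\wedge\lambda s\le\lambda(1\wedge s)$ for $\lambda\ge1$.
This yields
\[
    v_{k+1,n}(z)\ge Qv_{k,n}(z)-C(n/\ell)^3n^{-3/2}\rho_{\lfloor z\rfloor},\qquad z\ge0.
\]
The last term does not depend on~$k$. Iterating from $k=\ell$ to $k=n-1$, we get
\[
    v_n(m_n+x)\ge Q^{n-\ell}v_{\ell,n}(x)-C(n/\ell)^3n^{-3/2}\sum_{j\ge0}\rho_j\sum_{i\ge0}Q^i(x,[j,j+1)).
\]
By Lemma~\ref{lem:green}, the double sum is at most $C\eta(x)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sct:proof}

It remains to choose~$\ell$ in Proposition~\ref{prop:linear} and to evaluate the linear term with Lemma~\ref{lem:llt}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Propositions~\ref{prop:moments} and~\ref{prop:positive}, $I=\lim_\ell I_\ell$ exists in $(0,\infty)$. Put
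\[
    \kappa_n=\frac1{\sigma^3}\sqrt{\frac2\pi}\,\frac{x_n}{n^{3/2}}\,\e^{-x_n^2/(2n\sigma^2)}.
\]
We have $\kappa_n\asymp x_nn^{-3/2}$, because $x_n=O(\sqrt n)$.
Since $v_n(m_n+x_n)=n^{-3/2}\e^{x_n}\P(M_n>m_n+x_n)$, our task is to find the limit of $v_n(m_n+x_n)/\kappa_n$.

For large~$n$, choose
\[
    \ell=\big\lceil n\,(\eta(x_n)/x_n)^{1/4}\big\rceil.
\]
Then $\ell=o(n)$ and $(n/\ell)^3\eta(x_n)=o(x_n)$.
Moreover $n^{7/8}=O(\ell)$, as $\eta\ge1$, and so $\log n=o(\ell^{1/4})$.
Fix~$h$ as in Lemma~\ref{lem:llt}.
Proposition~\ref{prop:linear} and Lemma~\ref{lem:average} give
\begin{equation}\label{eq:sandwich}
    \frac{J_n(h)}{\e^h-1}+o(\kappa_n)\le v_n(m_n+x_n)\le\frac{J_n(0)}{1-\e^{-h}}+o(\kappa_n),
\end{equation}
where
\[
    J_n(s)=\int v_\ell(y)\,Q^{n-\ell}\big(x_n,\,y-m_n-s+[0,h)\big)\dd y.
\]

We claim that
\begin{equation}\label{eq:J}
    J_n(s)/\kappa_n\longrightarrow hI\qquad\text{for }s\in\{0,h\}.
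\end{equation}
Let $D_n=[\ell^{1/4},(\ell n)^{1/4}]$. By~\eqref{eq:AB},
\begin{equation}\label{eq:outside}
    \int_{\R\setminus D_n}(\log n+y_+)v_\ell(y)\dd y\le(\log n+\ell^{1/4})A_\ell+\frac{B_\ell}{(\ell n)^{1/4}}=O\big(\ell^{-1/4}+(\ell/n)^{1/4}\big)=o(1).
\end{equation}
Together with~\eqref{eq:ballot}, this shows that $\R\setminus D_n$ contributes $o(\kappa_n)$ to $J_n(s)$.
Uniformly in $y\in D_n$, the number $z=y-m_n-s$ satisfies $z\sim y$, $z\to\infty$ and $z=o(\sqrt n)$.
Lemma~\ref{lem:llt} holds along every such sequence, hence uniformly.
As $n-\ell\sim n$ and $x_n^2/n$ is bounded, the contribution of~$D_n$ is therefore
\[
    (1+o(1))\,h\kappa_n\int_{D_n}y\,v_\ell(y)\dd y.
\]
The last integral is $I_\ell+o(1)$ by~\eqref{eq:outside}, which proves~\eqref{eq:J}.

\textbf{\emph{Non-lattice case.}}
By~\eqref{eq:sandwich} and~\eqref{eq:J}, every limit point of $v_n(m_n+x_n)/\kappa_n$ lies between $hI/(\e^h-1)$ and $hI/(1-\e^{-h})$.
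Here $h>0$ is arbitrary. Letting $h\to0$ gives $v_n(m_n+x_n)\sim I\kappa_n$, which is part~(i).

\textbf{\emph{Lattice case.}}
Now $h$ is the span and $m_n+x_n\in an+h\Z$.
By the last assertion of Lemma~\ref{lem:average}, the first inequality in~\eqref{eq:sandwich} holds as an equality. Hence
\begin{equation}\label{eq:lattice}
    v_n(m_n+x_n)\sim\frac{hI}{\e^h-1}\,\kappa_n.
\end{equation}
To identify the constant, let $\ell$ be any integer $\ge0$ and $t\in a\ell+h\Z$.
Then $\int_t^{t+h}v_\ell(y)\dd y=(\e^h-1)v_\ell(t)$, and $0\le y_+-t_+\le h$ for $y\in[t,t+h)$.
Summing over~$t$, we get
\[
    0\le I_\ell-(\e^h-1)\sum_{t\in a\ell+h\Z}t_+v_\ell(t)\le hA_\ell.
\]
Since $A_\ell\to0$, the sum defining~$C_{\mathrm L}$ converges to $I/(\e^h-1)\in(0,\infty)$.
With~\eqref{eq:lattice}, this proves part~(ii).
\end{proof}

\end{document}
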